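\documentclass[10pt]{amsart}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the derived invariance of mixed Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture attributed to Kontsevich predicts that derived equivalent smooth projective complex varieties have the same Hodge numbers. Konovalov has asked to what extent the same holds for the mixed Hodge numbers of singular proper varieties. We show that in this generality the statement is false: in every dimension $d\geq 3$ there are derived equivalent proper complex varieties with normal crossings whose Betti numbers differ in all degrees from $1$ to $2d-2$. We then show that no nonzero finite linear combination of mixed Hodge numbers of positive weight is a derived invariant. The varieties in our examples are irreducible, but they are not projective.
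\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a proper variety over $\C$. Its cohomology carries a mixed Hodge structure \cite{Del}, with mixed Hodge numbers
$$h_{n}^{a,b}(X)=\dim \mathrm{Gr}_{F}^{a}\mathrm{Gr}^{W}_{a+b}H^{n}(X,\C).$$
Two proper varieties $X$ and $Y$ are \emph{derived equivalent} if there is a $\C$-linear equivalence
$$\Perf(X)\simeq \Perf(Y)$$
between their dg categories of perfect complexes. When $X$ and $Y$ are smooth and projective, a conjecture attributed to Kontsevich says that they then have the same Hodge numbers.

In the smooth projective case, Popa and Schnell \cite{PS} proved that $h^{1}(X,\Ol_{X})$ is a derived invariant, and deduced the conjecture for threefolds. It is now known up to dimension four; see \cite[\S 1]{Kon}, and \cite{Abu1,Abu2} for further progress. In positive characteristic the analogous statement fails, by work of Addington and Bragg \cite{AB}.

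Konovalov \cite[\S 1]{Kon} asks to what extent the numbers $h_{n}^{a,b}(X)$ of a singular proper variety are determined by $\Perf(X)$. He shows that the sums $\sum_{2a-n=i}h_{n}^{a,b}(X)$ are always determined. He also proves the invariance of all mixed Hodge numbers for normal projective surfaces, and for some classes of projective threefolds and fourfolds. In the other direction, he shows that individual Hodge numbers are not determined by the localizing motive of $\Perf(X)$. The motive is a much coarser invariant than the category, so this does not decide whether derived equivalent proper complex varieties can have different mixed Hodge numbers. Our first result is that they can.

\begin{theorem}\label{betti}
For every $d\geq 3$ there exist derived equivalent irreducible proper complex varieties $X$ and $Y$ of dimension $d$, with normal crossing singularities, such that
$$b_{i}(X)\neq b_{i}(Y)\quad\text{for } 1\leq i\leq 2d-2,\qquad h^{i}(X,\Ol_{X})\neq h^{i}(Y,\Ol_{Y})\quad\text{for } 1\leq i\leq d-1.$$
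Both have normalization $\pr^{1}\times E^{d-1}$, where $E$ is any given elliptic curve.
\end{theorem}

We can then ask which linear combinations of mixed Hodge numbers are still invariant. We allow combinations with infinitely many terms, since only finitely many are nonzero on a given variety, and we identify two combinations if they agree on all proper varieties. Put
$$t_{n}^{a,b}=\sum_{j\in\Z}h_{n+2j}^{a+j,b+j},\qquad e^{a,b}=\sum_{n}(-1)^{n}h_{n}^{a,b}.$$
The $e^{a,b}$ are the coefficients of the Hodge--Deligne polynomial.

\begin{theorem}\label{linear}
\leavevmode
\begin{enumerate}
\item The numbers $t_{n}^{a,b}$ are derived invariants of proper complex varieties.
\item Let $\lambda$ be a $\Q$-linear combination of mixed Hodge numbers which takes the same value on any two derived equivalent irreducible proper varieties. Then $\lambda$ is a linear combination of the $t_{n}^{a,b}$, the $e^{a,b}$ and the $h_{n}^{0,0}$.
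\item If moreover $\lambda$ has finitely many terms, then it is a linear combination of the $h_{n}^{0,0}$ alone.
\end{enumerate}
In particular, no $h_{n}^{a,b}$ with $a,b\geq 0$ and $0<a+b\leq n$ is a derived invariant.
\end{theorem}

We do not decide whether the $e^{a,b}$ and the $h_{n}^{0,0}$ are derived invariants. On smooth projective varieties the $e^{a,b}$ are the Hodge numbers up to sign, so their invariance would contain Kontsevich's conjecture. Our examples are neither normal nor projective, and the question remains open for varieties with either property.

The examples are dual abelian schemes over a nodal curve. The idea of gluing an abelian variety to itself by an automorphism, so as to get a non-projective abelian scheme over a non-normal base, goes back to Raynaud \cite[Chapter XII]{Ray}. The equivalence is Mukai's \cite{Muk81,Muk87}. The cohomology changes because a representation and its dual can have different numbers of invariants. This is also the mechanism of \cite{AB}, where the representation is a modular representation of a finite group. Here the loops of the nodal curve provide an infinite monodromy group, which makes the same phenomenon possible with rational coefficients. To pass from two examples to all linear combinations we use a ring of Hodge polynomials, following Kotschick and Schreieder \cite{KS}. Part (1) of Theorem \ref{linear} is a short deduction from the motivic realization of dg categories in \cite{BRTV}.

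\subsection*{Notation}
A variety is a reduced separated scheme of finite type over $\C$. Unless other coefficients are indicated, $H^{n}$ is singular cohomology with rational coefficients. For a proper variety $X$, the number $h_{n}^{a,b}(X)$ vanishes unless $a,b\geq 0$ and $a+b\leq n$. We collect these numbers in the polynomial
$$\mu_{X}=\sum_{n,a,b}h_{n}^{a,b}(X)\,s^{n-a-b}u^{a}v^{b}.$$
By Hodge symmetry it lies in the ring $R=\Z[s,u+v,uv]$, and by the K\"unneth formula $\mu_{X\times Z}=\mu_{X}\mu_{Z}$. Setting $s=u=v=z$ gives the Poincar\'e polynomial of $X$.

The Hodge polynomial of a pure Hodge structure is $\sum h^{a,b}u^{a}v^{b}$. The invariants and coinvariants of a representation $V$ of a group $\Gamma$ are written $V^{\Gamma}$ and $V_{\Gamma}$. Automorphisms of abelian varieties are assumed to fix the origin.

\section{Twisting an abelian variety and its dual}

Let $B$ be a proper variety, $\Gamma$ a discrete group, and $\widetilde{B}\to B$ a $\Gamma$-torsor in the \'etale topology. The group will be infinite, so that the scheme $\widetilde{B}$ is only locally of finite type. Let $A$ be an abelian variety of dimension $m$, with dual $\hat{A}$, and let $\rho:\Gamma\to\mathrm{Aut}(A)$ be a homomorphism. We let $\gamma\in\Gamma$ act on $\hat{A}$ by the inverse of the dual of $\rho(\gamma)$. Form the quotients by the diagonal actions
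\begin{equation}\label{XY}
X=(\widetilde{B}\times A)/\Gamma,\qquad Y=(\widetilde{B}\times \hat{A})/\Gamma.
\end{equation}
These are group algebraic spaces over $B$, and their pullbacks to $\widetilde{B}$ are $\widetilde{B}\times A$ and $\widetilde{B}\times\hat{A}$. Hence they are smooth and proper over $B$ with connected fibers. By a theorem of Raynaud, an abelian algebraic space over a scheme is a scheme \cite[Theorem I.1.9]{FC}. So $X$ and $Y$ are proper varieties.

The next statement is the relative form of Mukai's theorem. We include the argument, to make clear that no projectivity is needed.

\begin{proposition}\label{equivalence}
The varieties $X$ and $Y$ in \eqref{XY} are derived equivalent. So are $X\times Z$ and $Y\times Z$, for every proper variety $Z$.
\end{proposition}

\begin{proof}
Let $P$ be the Poincar\'e bundle on $A\times\hat{A}$. For $g\in\mathrm{Aut}(A)$ we have $(g\times 1)^{*}P\cong(1\times\hat{g})^{*}P$, and therefore $(g\times\hat{g}^{-1})^{*}P\cong P$. There is exactly one such isomorphism which is the identity on the fiber at the origin. By uniqueness these isomorphisms satisfy the cocycle condition. Thus the pullback of $P$ to $\widetilde{B}\times A\times\hat{A}$ descends to a line bundle $\mathscr{P}$ on $X\times_{B}Y$.

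Let $p$ and $q$ be the projections from $X\times_{B}Y$ to $X$ and $Y$. They are smooth and proper, so the formulas
$$\Phi(-)=Rq_{*}(\mathscr{P}\otimes p^{*}(-)),\qquad \Psi(-)=Rp_{*}(\mathscr{P}^{-1}\otimes q^{*}(-))$$
define functors between the dg categories $\Perf(X)$ and $\Perf(Y)$. By flat base change and the projection formula, $\Psi\circ\Phi$ is the integral transform with kernel
$$\mathscr{K}=Rp_{13*}(p_{12}^{*}\mathscr{P}\otimes p_{32}^{*}\mathscr{P}^{-1})$$
on $X\times_{B}X$, where the $p_{ij}$ are the projections from $X\times_{B}Y\times_{B}X$.

The formation of $\mathscr{K}$ commutes with the base change $\widetilde{B}\to B$. After this base change, $\mathscr{K}$ becomes the pullback to $\widetilde{B}\times A\times A$ of the corresponding kernel on $A\times A$. The latter is $\Ol_{\Delta}[-m]$, by \cite[Theorem 2.2 and its proof]{Muk81}. Now one can check on an \'etale cover that a complex is concentrated in degree $m$, that its cohomology sheaf is killed by the ideal of the diagonal, and that this sheaf is invertible on the diagonal. Hence $\mathscr{K}\cong\Delta_{*}\mathscr{L}[-m]$ for a line bundle $\mathscr{L}$ on $X$, and $\Psi\circ\Phi$ is an equivalence. In the same way $\Phi\circ\Psi$ is an equivalence, and therefore so is $\Phi$.

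For the second assertion, replace $\widetilde{B}\to B$ with $\widetilde{B}\times Z\to B\times Z$.
\end{proof}

We now choose the base. Fix automorphisms $g_{1},\ldots,g_{r}$ of $A$, with $r\geq 1$, and distinct points $c_{1},c'_{1},\ldots,c_{r},c'_{r}$ of $\pr^{1}$. Let $B$ be the irreducible nodal curve obtained by identifying $c_{i}$ with $c'_{i}$ for each $i$. Let $\Gamma$ be the free group on $\gamma_{1},\ldots,\gamma_{r}$, and put $\rho(\gamma_{i})=g_{i}$. Let $\widetilde{B}$ be the infinite tree of projective lines obtained from $\Gamma\times\pr^{1}$ by identifying $(\gamma,c_{i})$ with $(\gamma\gamma_{i},c'_{i})$. Left multiplication makes $\widetilde{B}$ an \'etale $\Gamma$-torsor over $B$.

We call the resulting varieties $X$ and $Y$ \emph{the pair attached to} $(A;g_{1},\ldots,g_{r})$. Concretely, $X$ is obtained from $\pr^{1}\times A$ by the identifications
$$(c'_{i},a)\sim(c_{i},g_{i}a),$$
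and $Y$ is obtained in the same way from $\pr^{1}\times\hat{A}$ using the automorphisms $\hat{g}_{i}^{-1}$. Both varieties are irreducible of dimension $m+1$. They have normal crossing singularities, because they are smooth over $B$.

\begin{proposition}\label{formula}
Let $X$, $Y$ be the pair attached to $(A;g_{1},\ldots,g_{r})$. Let $\kappa_{k}$ be the Hodge polynomial of $H^{k}(A)^{\Gamma}$. Then
\begin{align*}
\mu_{X}&=\bigl(uv+(r-1)s\bigr)\mu_{A}+(1+s)\sum_{k=0}^{2m}\kappa_{k},\\
\mu_{Y}&=\bigl(uv+(r-1)s\bigr)\mu_{A}+(1+s)\sum_{k=0}^{2m}(uv)^{m-k}\kappa_{k}.
\end{align*}
In particular,
\begin{equation}\label{difference}
\mu_{X}-\mu_{Y}=(1+s)\sum_{k=1}^{2m-1}\bigl(1-(uv)^{m-k}\bigr)\kappa_{k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W\subset X$ be the union of the $r$ fibers over the nodes. Its preimage $W'\subset\pr^{1}\times A$ consists of $2r$ copies of $A$. The normalization $\pr^{1}\times A\to X$ is proper and is an isomorphism over $X\setminus W$. We therefore have the Mayer--Vietoris sequence of mixed Hodge structures \cite[Chapter 5]{PSt}
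$$\cdots\to H^{n}(X)\to H^{n}(\pr^{1}\times A)\oplus H^{n}(W)\xrightarrow{\ \delta_{n}\ } H^{n}(W')\to H^{n+1}(X)\to\cdots.$$
Identify the $i$-th component of $W$ with $\{c_{i}\}\times A$, and write $H^{n}(\pr^{1}\times A)=H^{n}(A)\oplus H^{n-2}(A)(-1)$. Then
$$\delta_{n}\bigl(\alpha,\beta,(\omega_{i})_{i}\bigr)=(\alpha-\omega_{i},\ \alpha-g_{i}^{*}\omega_{i})_{i}.$$
It follows that
$$\ker\delta_{n}\cong H^{n}(A)^{\Gamma}\oplus H^{n-2}(A)(-1).$$

Put $\kappa=\sum_{k}\kappa_{k}$. The Hodge polynomials of the kernels add up to $\kappa+uv\mu_{A}$. Those of the cokernels therefore add up to
$$2r\mu_{A}-(1+uv+r)\mu_{A}+(\kappa+uv\mu_{A})=(r-1)\mu_{A}+\kappa.$$
Both $\ker\delta_{n}$ and $\mathrm{coker}\,\delta_{n}$ are pure of weight $n$. The first is a quotient of $H^{n}(X)$, while the second is a substructure of $H^{n+1}(X)$ and so is counted in $\mu_{X}$ with a factor $s$. This gives the formula for $\mu_{X}$.

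The same computation applies to $Y$, and $\mu_{\hat{A}}=\mu_{A}=(1+u)^{m}(1+v)^{m}$. It remains to find the invariants in $H^{*}(\hat{A})$. The class $c_{1}(P)\in H^{1}(A)\otimes H^{1}(\hat{A})$ is nondegenerate, $\Gamma$-invariant and of type $(1,1)$. So $H^{1}(\hat{A})\cong H^{1}(A)^{\vee}(-1)$ as Hodge structures with an action of $\Gamma$. Taking exterior powers and using Poincar\'e duality on $A$, we get equivariant isomorphisms
$$H^{2m-k}(\hat{A})\cong H^{2m-k}(A)^{\vee}(k-2m)\cong H^{k}(A)(k-m).$$
Thus $H^{2m-k}(\hat{A})^{\Gamma}$ has Hodge polynomial $(uv)^{m-k}\kappa_{k}$, which gives the formula for $\mu_{Y}$.

Finally, $\kappa_{0}=1$ and $\kappa_{2m}=(uv)^{m}$, so the terms $k=0$ and $k=2m$ cancel in $\mu_{X}-\mu_{Y}$.
\end{proof}

\begin{remark}\label{nonprojective}
Suppose that $X$ is projective. An ample class on $X$ restricts to a $\Gamma$-invariant ample class on $A$. The hard Lefschetz theorem then gives $\kappa_{2m-k}=(uv)^{m-k}\kappa_{k}$, and the right side of \eqref{difference} vanishes. By symmetry the same holds if $Y$ is projective. So whenever this construction gives $\mu_{X}\neq\mu_{Y}$, neither variety is projective.
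\end{remark}

\section{The examples}

Fix an elliptic curve $E$ and put $H=H^{1}(E)$. We take $A=E^{m}$, with automorphisms given by integer matrices. Then
$$H^{1}(A)=V\otimes H,$$
where $V$ is the $\Q$-vector space with basis the coordinate projections $E^{m}\to E$. An automorphism acts on $V$ by substitution, and trivially on $H$. By Poincar\'e duality,
\begin{equation}\label{coinvariants}
H^{2m-k}(A)^{\Gamma}\cong\bigl(H^{k}(A)_{\Gamma}\bigr)^{\vee}(-m).
\end{equation}
In view of \eqref{difference}, we are looking for groups whose invariants and coinvariants have different dimensions.

\begin{proposition}\label{threefolds}
Let $X_{1}$, $Y_{1}$ be the pair of threefolds attached to $A=E^{2}$ and the automorphisms
$$g_{1}(x,y)=(x,y+x),\qquad g_{2}(x,y)=(x,-y).$$
Then
$$\mu_{X_{1}}-\mu_{Y_{1}}=(1+s)(1-uv)(u+v).$$
The Betti numbers $b_{0},\ldots,b_{6}$ are $1,4,8,11,11,6,1$ for $X_{1}$, and $1,2,6,13,13,6,1$ for $Y_{1}$.
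\end{proposition}

\begin{proof}
We have $V^{\Gamma}=\Q x$, so $\kappa_{1}=u+v$. On the other hand $g_{1}^{*}y-y=x$ and $g_{2}^{*}y-y=-2y$, so $V_{\Gamma}=0$. Hence $\kappa_{3}=0$ by \eqref{coinvariants}. The term $k=2$ of \eqref{difference} vanishes since $m=2$, and the first assertion follows.

For the Betti numbers we also need $\kappa_{2}$. For any $m$ there is an equivariant decomposition
\begin{equation}\label{H2}
H^{2}(A)=\bigl(\Lambda^{2}V\otimes\Sym^{2}H\bigr)\oplus\bigl(\Sym^{2}V\otimes\Q(-1)\bigr).
\end{equation}
Here $g_{2}$ acts on $\Lambda^{2}V$ by $-1$, and $(\Sym^{2}V)^{\Gamma}=\Q x^{2}$, so $\kappa_{2}=uv$. By Proposition \ref{formula}, the Poincar\'e polynomials of $X_{1}$ and $Y_{1}$ are
$$z(1+z)^{5}+(1+z)(1+2z+z^{2}+z^{4})\quad\text{and}\quad z(1+z)^{5}+(1+z)(1+z^{2}+2z^{3}+z^{4}).$$
Expanding gives the numbers in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
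Take $X=X_{1}\times E^{d-3}$ and $Y=Y_{1}\times E^{d-3}$. These are irreducible proper varieties of dimension $d$ with normal crossing singularities, and both have normalization $\pr^{1}\times E^{d-1}$. They are derived equivalent by Proposition \ref{equivalence}. By Proposition \ref{threefolds},
$$\mu_{X}-\mu_{Y}=(1+s)(1-uv)(u+v)(1+u)^{d-3}(1+v)^{d-3}.$$
Setting $s=u=v=z$ gives $2z(1-z)(1+z)^{2d-4}$, that is,
$$b_{i}(X)-b_{i}(Y)=2\left(\binom{2d-4}{i-1}-\binom{2d-4}{i-2}\right).$$
Since $2d-4$ is even, this is nonzero for all $1\leq i\leq 2d-2$.

For a proper variety with normal crossing singularities we have $H^{i}(X,\Ol_{X})\cong\mathrm{Gr}_{F}^{0}H^{i}(X,\C)$ by \cite{DB}. Setting $u=0$ and $s=v=z$ gives $z(1+z)^{d-2}$, that is,
$$h^{i}(X,\Ol_{X})-h^{i}(Y,\Ol_{Y})=\binom{d-2}{i-1}.$$
This is nonzero for all $1\leq i\leq d-1$.
\end{proof}

In Proposition \ref{threefolds} only classes of odd weight change degree. For Theorem \ref{linear} we also need an example in which a class of even weight does.

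\begin{proposition}\label{fourfolds}
Let $X_{2}$, $Y_{2}$ be the pair of fourfolds attached to $A=E^{3}$ and five automorphisms: the two shears
$$g_{1}(x,y,w)=(x,y+x,w),\qquad g_{2}(x,y,w)=(x,y,w+x),$$
and the three maps which change the sign of one coordinate. Then
$$\mu_{Y_{2}}-\mu_{X_{2}}=(1+s)(1-uv)\,uv.$$
\end{proposition}

\begin{proof}
The group $\rho(\Gamma)$ contains $-1$, so $\kappa_{k}=0$ for $k$ odd. We compute $\kappa_{2}$ and $\kappa_{4}$ from \eqref{H2}. The group of sign changes acts on each of $x\wedge y$, $x\wedge w$, $y\wedge w$ by a nontrivial character. So $\Lambda^{2}V$ has no nonzero invariants or coinvariants.

An element of $\Sym^{2}V$ fixed by the sign changes is a combination of $x^{2}$, $y^{2}$ and $w^{2}$. It is fixed by the two shears exactly when it is a multiple of $x^{2}$. Hence $\kappa_{2}=uv$.

In $(\Sym^{2}V)_{\Gamma}$ the classes of $xy$, $xw$ and $yw$ vanish because of the sign changes, and so does the class of $x^{2}=g_{1}^{*}(xy)-xy$. On the other hand, the coefficients of $y^{2}$ and of $w^{2}$ are $\Gamma$-invariant linear forms on $\Sym^{2}V$. So $(\Sym^{2}V)_{\Gamma}$ has dimension two, and $\kappa_{4}=2(uv)^{2}$ by \eqref{coinvariants}.

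Now \eqref{difference}, with $m=3$, gives
\[
\mu_{X_{2}}-\mu_{Y_{2}}=(1+s)\Bigl((1-uv)\,uv+2\bigl(1-(uv)^{-1}\bigr)(uv)^{2}\Bigr)=-(1+s)(1-uv)\,uv.\qedhere
\]
\end{proof}

\begin{remark}
Invariance also fails for Gorenstein varieties with trivial dualizing sheaf. Let $C$ be the nodal cubic, and let $\widetilde{C}\to C$ be its $\Z$-cover by a chain of projective lines. In \eqref{XY} take $B=C\times C$, $\widetilde{B}=\widetilde{C}\times\widetilde{C}$ and $A=E^{3}$, with $\Gamma=\Z^{2}$ acting by the two commuting shears of Proposition \ref{fourfolds}. The action is unipotent, so it preserves a volume form on $A$ and one on $\hat{A}$. Since $\omega_{B}$ is trivial, so are $\omega_{X}$ and $\omega_{Y}$.

The Leray spectral sequence and the zero section give $H^{1}(X)\cong H^{1}(B)\oplus H^{1}(A)^{\Gamma}$, and similarly for $Y$. Here $\dim V^{\Gamma}=1$ and $\dim V_{\Gamma}=2$. So these derived equivalent fivefolds have $b_{1}(X)=4$ and $b_{1}(Y)=6$.
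\end{remark}

\section{Linear combinations of mixed Hodge numbers}

Both differences computed in the previous section are divisible by $1-uv$. We first show that this holds for every derived equivalence. We use three known facts. In them, $f:X\to\mathrm{Spec}\,\C$ is a proper variety, $SH$ is the stable motivic homotopy category, and $KGL$ is the spectrum representing homotopy $K$-theory.

\begin{itemize}
\item[(a)] There is a functor from dg categories over $\C$, taken up to Morita equivalence, to $SH(\C)$, which sends $\Perf(X)$ to $f_{*}KGL_{X}$ \cite[\S 3.2]{BRTV}.
\item[(b)] For schemes of finite type over $\C$, the rationalization of $SH$ is the category $DM_{\Q}$ of rational motives, and $KGL_{X}\otimes\Q\cong\bigoplus_{j\in\Z}\Q_{X}(j)[2j]$. The functor $f_{*}$ commutes with direct sums, rationalization and twists, and $f_{*}\Q_{X}$ is a compact object \cite[\S\S 14--16]{CD}.
\item[(c)] The Hodge realization is an exact tensor functor from the compact objects of $DM_{\Q}(\C)$ to the bounded derived category of mixed Hodge structures. The $n$-th cohomology of the realization of $f_{*}\Q_{X}(j)$ is $H^{n}(X)(j)$ with Deligne's mixed Hodge structure. This is the functor of \cite{Hub} composed with duality; for singular $X$, both sides are computed by a smooth proper hypercovering.
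\end{itemize}

\begin{proposition}\label{periodic}
Let $X$ and $Y$ be derived equivalent proper varieties. Then for every $n$ there is an isomorphism of mixed Hodge structures
$$\bigoplus_{j\in\Z}H^{n+2j}(X)(j)\cong\bigoplus_{j\in\Z}H^{n+2j}(Y)(j).$$
\end{proposition}

\begin{proof}
Put $M_{j}=f_{*}\Q_{X}(j)[2j]$, and define $N_{j}$ in the same way for $Y$. By (a) and (b) there is an isomorphism $\bigoplus_{j}M_{j}\cong\bigoplus_{j}N_{j}$ in $DM_{\Q}(\C)$. All the summands are compact. So this isomorphism and its inverse are given by mutually inverse matrices of morphisms, with finitely many nonzero entries in each column.

Apply the $n$-th cohomology of the Hodge realization to each entry. This is an additive functor, so we again obtain mutually inverse matrices. By (c), they give the required isomorphism.
\end{proof}

In the other direction, our two examples and their products account for all differences in the ideal
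$$I=(1+s)(1-uv)\,J\subset R,\qquad\text{where } J=(u+v,\,uv).$$

\begin{lemma}\label{ideal}
Every element of $I$ is a $\Z$-linear combination of differences $\mu_{X}-\mu_{Y}$, with $X$ and $Y$ derived equivalent irreducible proper varieties. Moreover,
$$I=(1-uv)R\cap(1+s)R\cap J.$$
\end{lemma}

\begin{proof}
The projective line, an elliptic curve and the nodal cubic have polynomials
$$1+uv,\qquad 1+(u+v)+uv,\qquad 1+s+uv.$$
These generate the ring $R$. Hence $R$ is spanned over $\Z$ by the $\mu_{Z}$, where $Z$ runs through the finite products of these three curves, including the point. By Propositions \ref{threefolds} and \ref{fourfolds}, $I$ is then spanned by the elements
$$(\mu_{X_{i}}-\mu_{Y_{i}})\mu_{Z}=\mu_{X_{i}\times Z}-\mu_{Y_{i}\times Z},\qquad i=1,2.$$
The varieties $X_{i}\times Z$ and $Y_{i}\times Z$ are irreducible, and they are derived equivalent by Proposition \ref{equivalence}.

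For the second assertion, note that $R$ is a polynomial ring over $\Z$ in $s$, $u+v$ and $uv$. An element of the intersection is divisible by the two distinct primes $1+s$ and $1-uv$, so it equals $(1+s)(1-uv)h$ for some $h\in R$. The ideal $J$ is prime and does not contain $(1+s)(1-uv)$. Therefore $h\in J$. The opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
For (1), the number $t_{n}^{a,b}(X)$ is the Hodge number of type $(a,b)$ of the left side in Proposition \ref{periodic}.

For (2), regard $\lambda$ as a linear form on $R_{\Q}=R\otimes\Q$, so that its value on $X$ is $\lambda(\mu_{X})$. By Lemma \ref{ideal}, $\lambda$ vanishes on $I_{\Q}$, and the map
$$R_{\Q}/I_{\Q}\to R_{\Q}/(1-uv)\ \oplus\ R_{\Q}/(1+s)\ \oplus\ R_{\Q}/J_{\Q}$$
is injective. Extend $\lambda$ to a linear form on the direct sum. This writes $\lambda=\lambda_{1}+\lambda_{2}+\lambda_{3}$, with one term factoring through each quotient. Modulo $1-uv$, the coefficients of $\mu_{X}$ are the numbers $t_{n}^{a,b}(X)$. Modulo $1+s$, they are the numbers $(-1)^{a+b}e^{a,b}(X)$. Modulo $J$, they are the numbers $h_{n}^{0,0}(X)$. This proves (2).

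For (3), choose $N$ such that $\lambda$ vanishes on all homogeneous polynomials of total degree greater than $N$ in $s,u,v$. Write $(1+s)(1-uv)=1-\theta$, so that $\theta\in R$ has no constant term. For $h\in J$ we have
$$h=(1-\theta)(1+\theta+\cdots+\theta^{N})h+\theta^{N+1}h.$$
The first summand lies in $I$, and the second has only terms of degree greater than $N$. Hence $\lambda(h)=0$. So $\lambda$ factors through $R_{\Q}/J_{\Q}$, which means that it is a linear combination of the $h_{n}^{0,0}$.

Finally, if $a,b\geq 0$ and $0<a+b\leq n$, then the linear form $h_{n}^{a,b}$ does not vanish on the element $s^{n-a-b}(u^{a}v^{b}+u^{b}v^{a})$ of $J$. By what we just proved, it is not a derived invariant.
\end{proof}

\end{document}
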